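# Lifting attractor lattices to outer approximations: explicit resolution and infinite lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalies, Mischaikow and Vandervorst proved that a finite lattice of attractors lifts to the forward invariant sets of a convergent cofiltration of outer approximations. We remove the cofiltration hypothesis and give an explicit sufficient resolution, with optimal exponential rate. We then go beyond finite lattices. For finite-dimensional phase spaces we characterize, by an order-theoretic condition, the countable lattices that always lift uniformly. Examples show that neither this condition nor the restriction on dimension can be dropped.

## 1. Introduction

### 1.1 Setting

Let $f\colon X\to X$ be a continuous map of a nonempty compact metric space $(X,d)$. We write $B_r(\cdot)$ for open $r$-neighborhoods. Lattices are bounded and distributive with $0\ne1$, and sublattices and homomorphisms respect $0$ and $1$.

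A set $U$ is an *attracting neighborhood* of the *attractor* $A=\omega(U)$ if $\omega(U)\subset\operatorname{int}U$. An *attracting block* is a compact set $U$ with $f(U)\subset\operatorname{int}U$. Attracting neighborhoods and attracting blocks each form a lattice under $\cup$ and $\cap$. The attractors form a countable lattice $\mathsf{Att}(f)$, with $A\vee B=A\cup B$ and $A\wedge B=\omega(A\cap B)$. The basin of $A$ is $\beta(A)=\{x:\omega(x)\subset A\}$, and the dual repeller is $A^*=X\setminus\beta(A)$.

A *grid* $\mathcal X$ is a finite cover of $X$ by nonempty regular closed sets, called cells, with disjoint interiors. For $\mathcal U\subset\mathcal X$ let $|\mathcal U|$ be the union of its cells. For $E\subset X$ let $\operatorname{cov}E$ be the set of cells meeting $E$.

An *outer approximation* is a multivalued map $\mathcal F$ on a grid with $f(\xi)\subset\operatorname{int}|\mathcal F(\xi)|$ for every cell $\xi$. Its *resolution* is
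$$\|\mathcal F\|=\max_{\xi}\ \max\Big(2\operatorname{diam}\xi,\ \max\{d(f(x),y):x\in\xi,\ y\in|\mathcal F(\xi)|\}\Big).$$
By uniform continuity, a sequence $(\mathcal F_n)$ is *convergent* in the sense of [KMV2] exactly when $\|\mathcal F_n\|\to0$. Convergent sequences exist for every $f$ [KMV2].

A *lift* of a sublattice $S\subset\mathsf{Att}(f)$ to $\mathcal F$ is a homomorphism $\ell$ from $S$ to the lattice $\{\mathcal U:\mathcal F(\mathcal U)\subset\mathcal U\}$ of forward invariant sets such that $\omega(|\ell(A)|)=A$ for all $A\in S$.

### 1.2 Known results

Finite lattices of attractors lift to attracting neighborhoods. This goes back to Franzosa [F] and Robbin–Salamon [RS], and was proved for noninvertible systems in [KMV1].

The main theorem of [KMV2] states that a **finite** $S$ lifts to $\mathcal F_n$ for all large $n$, provided $(\mathcal F_n)$ is a convergent **cofiltration**. This means that the grids are nested and the images decrease with $n$. For general convergent sequences, [KMV2] obtains only lifts to the larger lattice of combinatorial attracting sets. It leaves open whether forward invariant lifts exist, and it gives no bound on $n$. The cofiltration theorem is still the form used in recent work [KRW].

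Gameiro, Gelb and Mischaikow [GGM] show that, on polyhedral domains, a Morse representation can be recovered from any sufficiently accurate approximation of $f$. They note that their theorem is not quantitative. I know of no lifting theorem for infinite lattices of attractors.

### 1.3 New results

For a countable lattice $L$, let $P$ be its set of prime filters. For a sublattice $S$ write
$$p\le_S q\iff q\cap S\subset p,\qquad p\equiv_S q\iff p\cap S=q\cap S,$$
and write $\le$ for $\le_L$. The $\equiv_S$-classes, for finite $S$, are a clopen base of a compact metrizable topology on $P$. Prime filters separate the elements of $L$, and every prime filter of $S$ has the form $p\cap S$ [DP]. For $L=\mathsf{Att}(f)$, the space $P$ is the ordered space of chain components [KV].

If $L\subset\mathsf{Att}(f)$ and $S\subset L$ is finite, the *Morse sets* of $S$ are
$$M_p=\Big(\bigwedge(p\cap S)\Big)\cap\bigcap_{B\in S\setminus p}B^* .$$
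There is one for each $\equiv_S$-class. Call a pair $(s,T)$, with $s>0$ and $T\ge 0$ an integer, *admissible* for $S$ if:

1. for every $x$ there are $0\le t\le T$ and $p$ with $\operatorname{dist}(f^tx,M_p)\le s$;
2. if $\operatorname{dist}(x,M_p)\le2s$ and $\operatorname{dist}(f^tx,M_q)\le2s$ with $0\le t\le T+1$, then $q\le_Sp$.

Put $\mu_t(\delta)=\sup\{d(f^tx,f^ty):d(x,y)\le\delta\}$.

**Theorem A.** *Let $S\subset\mathsf{Att}(f)$ be a finite sublattice.*

*(i) Admissible pairs exist.*

*(ii) Let $(s,T)$ be admissible and let $\delta>0$ satisfy $\sum_{t=0}^T\mu_t(\delta)\le s$. There is a homomorphism $K$ from $S$ to the attracting blocks such that $\ell=\operatorname{cov}\circ K$ is a lift to **every** outer approximation with $\|\mathcal F\|<\delta$. Moreover $|\ell(A)|\cap|\ell(B)|=|\ell(A\wedge B)|$. If $f$ is $\Lambda$-Lipschitz, one may take*
$$\delta=\frac{s}{1+\Lambda+\dots+\Lambda^T}.$$

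*(iii) The rate $\Lambda^{-T}$ is optimal. For every odd $\Lambda\ge3$ and every $T\ge3$ there are a $\Lambda$-Lipschitz interval map, a lattice $S$ with $(1/9,T)$ admissible, and an outer approximation with $\|\mathcal F\|\le2(\Lambda+1)\Lambda^{3-T}$ to which $S$ has no lift.*

In particular, the full conclusion of the main theorem of [KMV2] holds for every convergent sequence.

Now let $L\subset\mathsf{Att}(f)$ be any sublattice. A *uniform lift* of $L$ along a convergent sequence $(\mathcal F_n)$ is a sequence of maps $\ell_n\colon L\to2^{\mathcal X_n}$ such that:

- **(U1)** for each finite sublattice $S$, the restriction $\ell_n|_S$ is a lift to $\mathcal F_n$ for all large $n$;
- **(U2)** for each $A\in L$ there is $r>0$ with $B_r(A)\subset|\ell_n(A)|\subset X\setminus B_r(A^*)$ for all large $n$.

Condition (U1) alone can always be achieved, by Theorem A and a diagonal argument. Condition (U2) says that the neighborhood assigned to an attractor does not degenerate as more attractors are resolved.

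**Definition.** $L$ has *approximate joins* if every finite sublattice $S$ lies in a finite sublattice $S'$ with the following property. Whenever $b,c\in P$ and $b\le_{S'}c$, there is $j\in P$ such that
$$j\equiv_Sc,\qquad b\le j,\qquad j\le a\ \text{ for every $a$ with } b\le a\text{ and }c\le_{S'}a .$$

Enlarging $S'$ preserves this property. The following lattices have approximate joins.

- *Finite lattices.* Take $S'=L$ and $j=c$.
- *Boolean algebras.* Take $S'$ Boolean and $j=b$.
- *Chains.* Take $S'=S$. Let $j=b$ if $b\equiv_Sc$, and otherwise let $j$ be the least element of the class of $c$.
- *Lattices for which $P$ is a countable product of finite posets.* Let $S'$ correspond to the first $n$ coordinates, with $n$ large. Let $j$ agree with $c$ on these coordinates and with $b$ on the others.

**Theorem B.** *For a countable lattice $L$ the following are equivalent.*

*(a) $L$ has approximate joins.*

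*(b) Whenever $L$ is embedded in $\mathsf{Att}(f)$ and $X$ has finite covering dimension, there is a homomorphism $K$ from all of $L$ to the attracting blocks, with $\omega(K(A))=A$, such that $\operatorname{cov}\circ K$ lifts each finite sublattice to every sufficiently fine outer approximation.*

*(c) Whenever $L$ is embedded in $\mathsf{Att}(f)$ and $X$ has finite covering dimension, $L$ has a uniform lift along every convergent sequence.*

*(d) Whenever $L$ is embedded in $\mathsf{Att}(f)$, with $X$ of any dimension, there is a homomorphism $U$ from $L$ to the attracting neighborhoods with $\omega(U(A))=A$.*

We call a homomorphism $U$ as in (d) a *neighborhood lift*.

**Theorem C.** *(i) There is a $C^\infty$ diffeomorphism of the square for which $\mathsf{Att}(f)$ has no neighborhood lift and no uniform lift.*

*(ii) There are a map $f$ of an infinite-dimensional compact metric space and a sublattice $L\subset\mathsf{Att}(f)$ with approximate joins that has no uniform lift along any convergent sequence.*

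## 2. Labellings

We use the following standard facts [KMV1].

- **(D1)** Basins are open and satisfy $f^{-1}\beta(A)=\beta(A)$. The map $\beta$ is an injective homomorphism from $\mathsf{Att}(f)$ to the subsets of $X$.
- **(D2)** $U$ is an attracting neighborhood of $A$ if and only if $A\subset\operatorname{int}U$ and $\operatorname{cl}U\subset\beta(A)$. In that case $\beta(A)$ consists of the points whose orbits eventually stay in $U$.
- **(D3)** Each attractor $A$ has a compact forward invariant neighborhood contained in $\beta(A)$.

We also need two elementary observations.

- **(D4)** If $x$ has a backward orbit converging to a fixed point in $\beta(A)$, then $x\in A$. Indeed, the fixed point lies in $A$, so for an attracting neighborhood $U$ of $A$ we have $x\in f^t(U)$ for all large $t$.
- **(G)** A cell that meets $\operatorname{int}|\mathcal U|$ belongs to $\mathcal U$. Indeed, its interior meets some cell of $\mathcal U$, and hence meets the interior of that cell.

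Fix $L\subset\mathsf{Att}(f)$. By (D1), $e(x)=\{A\in L:x\in\beta(A)\}$ is a prime filter. The Morse sets of a finite $S\subset L$ are compact and forward invariant, and $\omega(x)\subset M_{e(x)}$. For $A\in S$, the set $M_p$ lies in $A$ if $A\in p$, and in $A^*$ otherwise.

We construct lifts through dual maps into $P$, in the spirit of the Lyapunov maps of [RS] and the order retractions of [KKV]. A map $\pi\colon X\to P$ is a *$\delta$-labelling* of $S$ if:

- **(L1)** $d(fx,y)<\delta$ implies $\pi(y)\le_S\pi(x)$;
- **(L2)** $d(x,y)<\delta$ implies that $\pi(x)$ and $\pi(y)$ are $\le_S$-comparable;
- **(L3)** for each $x$, we have $\pi(f^tx)\equiv_Se(x)$ for all large $t$.

A *labelling* is a $\delta$-labelling for some $\delta>0$. For any map $\pi\colon X\to P$ put $V_\pi(A)=\{x:A\in\pi(x)\}$. Then $V_\pi$ is a homomorphism from $L$ to the subsets of $X$.

**Lemma 1.** *Let $\pi$ be a $\delta$-labelling of $S$, and put $K(A)=\operatorname{cl}V_\pi(A)$ for $A\in S$.*

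*(i) $K$ is a homomorphism to the attracting blocks. Both $K(A)$ and $V_\pi(A)$ are attracting neighborhoods of $A$.*

*(ii) $\pi\equiv_Sp$ on a neighborhood of $M_p$.*

*(iii) If $\|\mathcal F\|<\delta$, then $\ell=\operatorname{cov}\circ K$ is a lift to $\mathcal F$, and $|\ell(A)|\cap|\ell(B)|=|\ell(A\wedge B)|$.*

*Proof.* (i) By (L1) and continuity,
$$B_\delta(f(K(A)))\subset V_\pi(A).\tag{1}$$
So $K(A)$ is an attracting block, and an orbit eventually stays in $K(A)$ exactly when it eventually stays in $V_\pi(A)$. By (L3) and (D2), the attractor $\omega(K(A))$ has basin $\beta(A)$, so it equals $A$. Since $A=f(A)$, (1) shows that $V_\pi(A)$ is a neighborhood of $A$, and (D2) applies.

Clearly $K$ preserves joins, $0$ and $1$. For meets we prove:

$(*)$ A compact set $C$ with $\operatorname{diam}C<\delta$ that meets $K(A)$ and $K(B)$ also meets $K(A\wedge B)$.

Take sequences $x_n\in V_\pi(A)$ and $y_n\in V_\pi(B)$ converging to points of $C$. For large $n$ their labels are comparable by (L2). The smaller label contains both $A$ and $B$, so $x_n$ or $y_n$ lies in $V_\pi(A\wedge B)$. Passing to a subsequence proves $(*)$. Applied to singletons, it gives $K(A)\cap K(B)=K(A\wedge B)$.

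(ii) For $A\in S$, part (i) gives $A\in\pi(x)$ for $x$ near $A$, and $A\notin\pi(x)$ for $x$ near $A^*$.

(iii) Applying $(*)$ to cells shows that $\ell$ is a homomorphism. Applying it to unions of two intersecting cells gives the intersection formula. If $\xi$ meets $K(A)$, then $|\mathcal F(\xi)|\subset K(A)$ by (1). Hence $\ell(A)$ is forward invariant and $f(|\ell(A)|)\subset K(A)\subset|\ell(A)|$. Therefore $\omega(|\ell(A)|)=A$. ∎

The next lemma is the basic construction. It labels a point by what its orbit sees through a window that grows with time.

**Lemma 2.** *Let $Z\subset X$, $\theta\colon Z\to P$, $\eta>0$ and $T\ge0$ satisfy the following.*

- **(Z1)** *For each $x$ there is $0\le t\le T$ with $f^tx\in Z$.*
- **(Z2)** *Suppose $z,z'\in Z$, $d(x,z)\le\eta$ and $d(f^tx,z')\le\eta$, with $0\le t\le T+1$. Then $\theta(z)$ and $\theta(z')$ are $\le_S$-comparable, and $\theta(z')\le_S\theta(z)$ if $t\ge1$.*
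- **(Z3)** *For each $x$ and all large $t$, every $z\in Z$ with $d(f^tx,z)\le\eta$ has $\theta(z)\equiv_Se(x)$.*

*Put $r_0=0$ and $r_{t+1}=r_t+\mu_t(\delta)$, where $\delta>0$ is such that $r_{T+1}\le\eta$. Then*
$$\Theta(x)=\{\theta(z):z\in Z,\ d(z,f^tx)\le r_t\text{ for some }0\le t\le T\}$$
*has a $\le_S$-greatest element $\pi(x)$, and $\pi$ is a $\delta$-labelling of $S$.*

*Proof.* Let $\Theta^+(x)$ be the set of all $\theta(z)$ with $z\in Z$ and $d(z,f^tx)\le\eta$ for some $0\le t\le T+1$. By (Z2) its elements are pairwise comparable. It contains $\Theta(x)$, which is nonempty by (Z1). There are finitely many $\equiv_S$-classes, so $\pi(x)$ exists.

If $d(x,y)<\delta$, then $\Theta(y)\subset\Theta^+(x)$, because $r_t+\mu_t(\delta)\le\eta$ for $t\le T$. This gives (L2). Property (L3) follows from (Z3).

For (L1), let $d(fx,y)<\delta$. Write $\pi(y)=\theta(z')$ with $d(z',f^ty)\le r_t$ and $t\le T$. Then $d(z',f^{t+1}x)\le r_{t+1}$. If $t<T$, this says $\theta(z')\in\Theta(x)$, so $\pi(y)\le_S\pi(x)$. If $t=T$, choose $t_0\le T$ with $z=f^{t_0}x\in Z$. Apply (Z2) to the orbit of $z$ with time $T+1-t_0\ge1$. It gives $\theta(z')\le_S\theta(z)\le_S\pi(x)$. ∎

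## 3. Proof of Theorem A

**(i)** Suppose $q\not\le_Sp$. Then some $A\in S$ satisfies $M_p\subset A$ and $M_q\subset A^*$. By (D3), for small $s$ no orbit goes from within $2s$ of $A$ to within $2s$ of $A^*$. There are finitely many Morse sets, so condition 2 holds for small $s$ and all $T$. Every orbit enters the open set $B_s(\bigcup M_p)$, so condition 1 holds for some $T$ by compactness.

**(ii)** Let $Z=\{z:\operatorname{dist}(z,\bigcup M_p)\le s\}$ and $\eta=s$. For $z\in Z$ choose $\theta(z)=p$ with $\operatorname{dist}(z,M_p)\le s$. Conditions 1 and 2 give (Z1) and (Z2). Condition 2 with $t=0$, together with $\omega(x)\subset M_{e(x)}$, gives (Z3). Now apply Lemmas 2 and 1. In the Lipschitz case $\mu_t(\delta)\le\Lambda^t\delta$.

Since $\mu_t(\delta)\to0$ as $\delta\to0$, this argument also shows that **every finite sublattice of $L$ has a labelling**.

**(iii)** Let $N=T-2$ and $X=[0,4N+4]$. Define $f$ as follows.

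- On $[0,4]$ it is piecewise linear through $(0,0)$, $(\frac23,0)$, $(\frac43,2)$, $(\frac83,2)$, $(\frac{10}3,4)$, $(4,4)$.
- On $[4,8]$ it is $|2x-12|$.
- For $2\le i\le N$, it maps $[4i,4i+4]$ onto $[4i-4,4i]$ with $\Lambda$ full affine laps of equal length, the first one increasing.

This map is continuous and $\Lambda$-Lipschitz. Let $S$ be generated by the attractors $\{0\}$, $\{4\}$, $A=[0,2]$ and $B=[2,4]$. Its Morse sets are the fixed points $0,\dots,4$, with $1$ above $0$ and $2$, and with $3$ above $2$ and $4$.

We have $f^N(X)=[0,4]$. A point of $[0,4]$ at distance more than $1/9$ from $\{1,3\}$ reaches $\{0,2,4\}$ within two steps. This gives condition 1.

Orbits starting within $2/9$ of $1$ stay in $A$, and those starting within $2/9$ of $3$ stay in $B$. Points within $2/9$ of $0$ or $2$ map to that fixed point. Orbits starting within $2/9$ of $4$ stay in $[32/9,38/9]$. This gives condition 2.

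Take the uniform grid with cell length $h=2\Lambda^{1-N}$, and let $\mathcal F(\xi)=\operatorname{cov}f(\xi)$. This is an outer approximation with $\|\mathcal F\|\le(\Lambda+1)h$. The cell $\xi=[4N,4N+h]$ satisfies $f^N(\xi)=[0,4]$. Since $A\vee B=1$, a lift would have $\xi\in\ell(A)$ or $\xi\in\ell(B)$. Then $|\ell(A)|$ or $|\ell(B)|$ would contain the invariant set $[0,4]$, which is impossible. ∎

## 4. Theorem B: sufficiency of approximate joins

Throughout this section $L\subset\mathsf{Att}(f)$ has approximate joins. Given finite sublattices $L_k$, write $\le_k$ and $\equiv_k$ for the corresponding relations.

**Lemma 3.** *There are finite sublattices $L_0\subset L_1\subset\cdots$ with union $L$ such that, whenever $k<m$ and $b\le_{k+1}c$, there is $j=j_{k,m}(b,c)\in P$ with*

- **(J1)** $j\equiv_kc$;
- **(J2)** $b\le_mj$;
- **(J3)** $j\le_ma$ *whenever* $b\le_{m+1}a$ *and* $c\le_{k+1}a$.

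*Proof.* Enumerate $L$ and put $L_0=\{0,1\}$. Suppose $L_0,\dots,L_m$ have been chosen so that $L_{k+1}$ serves as $S'$ for $S=L_k$, for every $k<m$.

Fix $k<m$ and a pair $b_0\le_{k+1}c_0$, and take $j$ from the definition. As $R$ ranges over the finite sublattices containing $L_m$, the compact sets
$$\{a:b_0\le_Ra,\ c_0\le_{k+1}a\}$$
form a downward directed family. Their intersection lies in the open set $\{a:j\le_ma\}$, so one of them does. Fix such an $R$. Provided $L_{m+1}\supset R$, the same $j$ satisfies (J1)–(J3) for all $b\equiv_Rb_0$ and $c\equiv_{k+1}c_0$.

Finitely many such neighborhoods cover the compact set $\{(b,c):b\le_{k+1}c\}$. Choose $L_{m+1}$ to contain the resulting lattices $R$ for all $k<m$, a lattice $S'$ for $S=L_m$, and the $m$-th element of $L$. ∎

**Lemma 4.** *Let $k\le m$. Suppose $\gamma\colon X\to P$ is such that $V_\gamma(A)$ is an attracting neighborhood of $A$ for each $A\in L_k$. Then $L_m$ has a labelling $\sigma$ with $\sigma(x)\le_k\gamma(x)$ for all $x$.*

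*Proof.* Let $\sigma_0$ be any labelling of $L_m$. By uniform continuity, $\sigma=\sigma_0\circ f^n$ is also a labelling. For large $n$ we have $f^n(V_\gamma(A))\subset V_{\sigma_0}(A)$ for all $A\in L_k$, since $V_{\sigma_0}(A)$ is a neighborhood of $A$. This says $\sigma\le_k\gamma$. ∎

### 4.1 Proof that (a) implies (d)

Call $\gamma\colon X\to P$ *$k$-adapted* if $V_\gamma(A)$ is an attracting neighborhood of $A$ for every $A\in L_k$. Labellings of $L_k$ are $k$-adapted.

Let $\gamma$ be $(k+1)$-adapted and put $m=k+2$. By Lemma 4, choose a labelling $\sigma\le_{k+1}\gamma$ of $L_{m+1}$, and set
$$\pi(x)=j_{k,m}(\sigma(x),\gamma(x)).$$
Then $\pi\equiv_k\gamma$. We claim that $\pi$ is $m$-adapted.

Let $A\in L_m$. By (J2), $\operatorname{cl}V_\pi(A)\subset\operatorname{cl}V_\sigma(A)\subset\beta(A)$.

Now let $x\in A$. Then $x$ lies in some join-irreducible element $A_0\subset A$ of $L_{m+1}$. Choose $a\in P$ with $a\cap L_{m+1}=\{B\in L_{m+1}:B\supset A_0\}$. All these attractors $B$ contain $x$. Hence $\sigma(y)\le_{m+1}a$ and $\gamma(y)\le_{k+1}a$ for all $y$ near $x$. By (J3), $\pi(y)\le_ma$, so $y\in V_\pi(A)$. Thus $A\subset\operatorname{int}V_\pi(A)$, and (D2) proves the claim.

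Starting from a labelling of $L_1$, we obtain $(k+1)$-adapted maps $\gamma_k$ with $\gamma_{k+1}\equiv_k\gamma_k$. For $A\in L_k$ put $U(A)=V_{\gamma_k}(A)$. This does not depend on $k$ and defines a neighborhood lift. ∎

### 4.2 Refining a labelling

To obtain blocks, the refinement must also preserve (L1) and (L2). Approximate joins need not be monotone in their arguments, but they compare correctly when taken at different precisions. Finite dimension lets us bound the number of precisions needed, independently of $m$.

We use Ostrand's theorem [O] in the following form. If $\dim X\le D$, then for every $\varepsilon>0$ there is a finite cover of $X$ by sets of diameter less than $\varepsilon$, colored by $0,\dots,D$, in which distinct sets of the same color are at positive distance.

**Proposition 5.** *Let $\dim X\le D$, fix $k$, and put $N=N(k)=2(D+1)\,|P/{\equiv_k}|$. If $\gamma$ is a labelling of $L_{k+N}$ and $m>k$, then $L_m$ has a labelling $\pi$ with $\pi\equiv_k\gamma$ everywhere.*

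*Proof.* **Step 1: algebra.** Put $k'=k+N$ and $m'=m+N$. Preorder the set $G=\{(b,c):b\le_{k'}c\}$ by
$$(b_1,c_1)\preceq(b_2,c_2)\iff b_1\le_{m'}b_2\ \text{ and }\ c_1\le_{k'}c_2 .$$
For $0\le i<N$, the map $J_i=j_{k+i,m+i}$ is defined on $G$. It has three properties.

- **(F0)** $J_i(b,c)\equiv_kc$ and $b\le_mJ_i(b,c)$.
- **(F1)** If $(b,c)\preceq(p,p)$, then $J_i(b,c)\le_mp$.
- **(F2)** If $(b_1,c_1)\preceq(b_2,c_2)$ and $i_1<i_2$, then $J_{i_1}(b_1,c_1)\le_mJ_{i_2}(b_2,c_2)$.

The first two are immediate from (J1)–(J3). For (F2), put $a=J_{i_2}(b_2,c_2)$. Then $b_1\le_{m+i_2}a$ and $c_1\le_{k+i_2}a$. Since $i_2\ge i_1+1$, property (J3) applies to $J_{i_1}$.

By Lemma 4, choose a labelling $\sigma\le_{k'}\gamma$ of $L_{m'}$. Put $g=(\sigma,\gamma)\colon X\to G$.

**Step 2: constants.** Let $M_p$ denote the Morse sets of $L_{m'}$, and let $M$ be their union. Each lies in the corresponding Morse set of $L_{k'}$. By Lemma 1(ii), we can choose $\delta$ such that $\sigma$ and $\gamma$ are $\delta$-labellings and
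$$\sigma\equiv_{m'}p\quad\text{and}\quad\gamma\equiv_{k'}p\quad\text{on }B_\delta(M_p).\tag{2}$$

Choose $0<\kappa<\delta/2$ such that $d(u,v)<\kappa$ implies $d(fu,fv)<\delta/2$. Applying (L1) along the sequence $u,fx,\dots,f^{t-1}x,u'$ gives
$$t\ge1,\quad d(u,x)<\kappa,\quad d(u',f^tx)<\kappa\quad\Longrightarrow\quad g(u')\preceq g(u).\tag{3}$$

Put $\varepsilon=\kappa/(3N)$ and take a colored cover as above. For each $x$ choose a member $C(x)\ni x$, and call its color $\operatorname{col}(x)$. Choose $0<\eta<\varepsilon$ such that:

- distinct members of the same color are more than $2\eta$ apart;
- $d(u,v)\le\eta$ implies $d(fu,fv)<\kappa-\eta$.

**Step 3: the data for Lemma 2.** Number the $\equiv_k$-classes $0,1,2,\dots$ along a linear extension of $\le_k$. Let $R(x)$ be the number of the class of $\gamma(x)$. Put $h(x)=1$ if some $w$ with $d(w,fx)<\delta/2$ has $R(w)=R(x)$, and $h(x)=0$ otherwise. Define
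$$i(x)=2(D+1)R(x)+(D+1)h(x)+\operatorname{col}(x)\in\{0,\dots,N-1\},$$
$$O(x)=\{u:\ i(u)\le i(x),\ \operatorname{dist}(u,C(x))\le3\varepsilon\,i(x)\}.$$
The number $i$ orders the triples $(R,h,\operatorname{col})$ lexicographically, and $x\in O(x)\subset B_{\kappa-2\varepsilon}(x)$.

By (L2), $\sigma$ has a $\le_{m'}$-greatest value $b(x)$ on $O(x)$, and $\gamma$ has a $\le_{k'}$-greatest value $c(x)$ there. Choose these values to depend only on the set $O(x)$. Then $\hat g(x)=(b(x),c(x))$ lies in $G$, and $g(x)\preceq\hat g(x)$. Since $R\le R(x)$ on $O(x)$, we also have $c(x)\equiv_k\gamma(x)$.

Let
$$Z_0=B_\varepsilon(M),\qquad Z_1=\{z:R(fz)<R(z)\},\qquad Z=Z_0\cup Z_1 .$$
If $z\in B_\kappa(M_p)$, then $z$ and $fz$ both lie in $B_\delta(M_p)$, so $z\notin Z_1$ by (2). Hence points of $Z_0$ and $Z_1$ are more than $2\eta$ apart. Define
$$\theta(z)=\sigma(z)\ \text{ on }Z_0,\qquad\theta(z)=J_{i(z)}(\hat g(z))\ \text{ on }Z_1 .$$
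By (2) and (F0),
$$\theta\equiv_k\gamma\quad\text{and}\quad\sigma\le_m\theta\quad\text{on }Z.\tag{4}$$

We verify the hypotheses of Lemma 2 for $S=L_m$. Every orbit enters the open set $Z_0$, so (Z1) holds for some $T$. For large $t$, all points within $\eta$ of $f^tx$ lie in $B_\varepsilon(M_{e(x)})$, so (2) gives (Z3). For (Z2), let $z,z'\in Z$ with $d(x,z)\le\eta$ and $d(f^tx,z')\le\eta$.

**Step 4: (Z2) for $t=0$.** Here $d(z,z')\le2\eta$, so both points lie in $Z_0$ or both lie in $Z_1$. In the first case apply (L2) to $\sigma$. Suppose both lie in $Z_1$.

If $i(z)=i(z')$, then $C(z)$ and $C(z')$ have the same color and therefore coincide. So $O(z)=O(z')$ and $\theta(z)=\theta(z')$.

Otherwise, say $i(z')<i(z)$. Every $u\in O(z')$ satisfies
$$d(u,z)\le3\varepsilon\,i(z')+\varepsilon+2\eta\le3\varepsilon\,i(z).$$
Hence $O(z')\subset O(z)$ and $\hat g(z')\preceq\hat g(z)$. By (F2), $\theta(z')\le_m\theta(z)$.

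**Step 5: (Z2) for $t\ge1$.** Since $O(z')\subset B_\kappa(f^tx)$, (3) gives
$$g(z')\preceq\hat g(z')\preceq g(z)\preceq\hat g(z).$$

If $z'\in Z_0$, then $\theta(z')=\sigma(z')\le_m\sigma(z)\le_m\theta(z)$ by (4).

If $z'\in Z_1$ and $z\in Z_0$, then $g(z)\preceq(\sigma(z),\sigma(z))$ by (2). So (F1) gives $\theta(z')\le_m\theta(z)$.

Suppose both points lie in $Z_1$. By (F2) it suffices to show $i(z')<i(z)$. We know $R(z')\le R(z)$, so we may assume equality.

If $t\ge2$, then (3) applied to $fz$, $fx$ and $z'$ gives $R(z')\le R(fz)<R(z)$, a contradiction. So $t=1$. Then $d(z',fz)<\kappa$, which gives $h(z)=1$. Any $w$ with $d(w,fz')<\delta/2$ satisfies $d(w,f^2z)<\delta$. By (L1),
$$R(w)\le R(fz)<R(z)=R(z').$$
Thus $h(z')=0$, and $i(z')<i(z)$.

**Step 6: conclusion.** Lemma 2, with a sufficiently small constant in place of its $\delta$, yields a labelling $\pi$ of $L_m$. Since $r_0=0$, each element of $\Theta(x)$ is $\theta(z)$ with either $z=x$ or $d(z,f^tx)\le\eta$ for some $t\ge1$. By (3) and (4), $\pi(x)\le_k\gamma(x)$.

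Conversely, let $z$ be the first point of the orbit of $x$ that lies in $Z$. The function $R$ is non-increasing along orbits and has not dropped before $z$. Hence $\theta(z)\equiv_k\gamma(z)\equiv_k\gamma(x)$. As $\theta(z)\in\Theta(x)$, we get $\gamma(x)\le_k\pi(x)$. ∎

### 4.3 Proof that (a) implies (b), and (b) implies (c)

Put $k_0=0$ and $k_{n+1}=k_n+N(k_n)$. Start with a labelling $\gamma_0$ of $L_{k_1}$. Proposition 5 gives, inductively, labellings $\gamma_n$ of $L_{k_{n+1}}$ with $\gamma_{n+1}\equiv_{k_n}\gamma_n$. Then
$$\pi(x)=\bigcup_n\big(\gamma_n(x)\cap L_{k_n}\big)$$
is a prime filter, and $\pi\equiv_{k_n}\gamma_n$. So the single map $\pi$ is a labelling of every finite sublattice of $L$. Lemma 1, with $K=\operatorname{cl}V_\pi$, gives (b).

Given (b), let $\ell_n=\operatorname{cov}\circ K$ on the $n$-th grid. Then (U1) holds. Condition (U2) follows from (D2), because $K(A)\subset|\ell_n(A)|$ and every point of $|\ell_n(A)|$ is within $\|\mathcal F_n\|$ of $K(A)$. ∎

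## 5. Theorem B: necessity of approximate joins

**Lemma 6.** *If $L\subset\mathsf{Att}(f)$ has a uniform lift along some convergent sequence, then it has a neighborhood lift.*

*Proof.* Choose cells $\xi_n(x)\ni x$ and a nonprincipal ultrafilter on $\mathbb N$. Let $U(A)$ be the set of $x$ for which $\{n:\xi_n(x)\in\ell_n(A)\}$ belongs to the ultrafilter. By (U1), $U$ is a homomorphism. By (U2) and (G), we have $B_r(A)\subset U(A)\subset X\setminus B_r(A^*)$. Now apply (D2). ∎

Suppose $L$ does not have approximate joins. We construct a zero-dimensional system in which $L$ embeds and has no neighborhood lift. By Lemma 6, both (c) and (d) then fail, which completes the proof of Theorem B.

Let the definition fail for $S$, and exhaust $L$ by finite sublattices $S\subset L_1\subset L_2\subset\cdots$. For each $n$ there are $b_n\le_nc_n$ such that no $j\in P$ satisfies
$$j\equiv_Sc_n,\qquad b_n\le j,\qquad j\le a\ \text{ for all }a\in E_n.\tag{5}$$
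Here $E_n=\{a:b_n\le a,\ c_n\le_na\}$ is compact and possibly empty.

**The system.** Use the alphabet $\Gamma=P\times\{0,1\}$, and write $p$ for $(p,0)$ and $\bar p$ for $(p,1)$. Let $X_n$ consist of the one-sided sequences
$$a^\infty,\qquad a^i\,\bar c_n^{\,n}\,b_n^\infty\quad(a\in E_n,\ i\ge0),\qquad\bar c_n^{\,i}\,b_n^\infty\quad(0\le i\le n).$$
Let $X_\infty$ consist of all sequences whose $P$-components are non-increasing for $\le$. These sets are compact and forward invariant under the shift.

For $n\ge m$, the $P$-components of a sequence in $X_n$ are non-increasing for $\le_m$. Hence
$$X=\bigcup_{1\le n\le\infty}\{n\}\times X_n$$
is closed in $\{1,2,\dots,\infty\}\times\Gamma^{\mathbb N}$. It is compact, metrizable and zero-dimensional. Let $f$ shift the sequence and fix $n$. Write $x_t\in P$ for the $P$-component of the $t$-th letter of $x$, starting with $t=0$.

**The embedding.** For finite $n$ and $x\in X_n$, let $\lambda_n(x)=b_n$ if the first letter is barred, and $\lambda_n(x)=x_0$ otherwise. This function is continuous and non-increasing along orbits. For $A\in L_m$, the set
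$$\{(n,x):n<m,\ A\in\lambda_n(x)\}\ \cup\ \{(n,x):m\le n\le\infty,\ A\in x_0\}$$
is clopen and forward invariant, so it is an attracting block. Its attractor $\hat A$ has basin
$$\beta(\hat A)=\{(n,x):A\in x_t\text{ for all large }t\}.$$

For every point of $X$, the filters $x_t$ are eventually constant or increase with $t$. So $A\mapsto\beta(\hat A)$ is a homomorphism. It is injective because $X_\infty$ contains all constant sequences. By (D1), the map $A\mapsto\hat A$ embeds $L$ in $\mathsf{Att}(f)$.

**The obstruction.** Suppose $U$ is a neighborhood lift. Put
$$y_n=(n,\bar c_n^{\,n}b_n^\infty),\qquad j_n=\{A:y_n\in U(A)\}\in P.$$

Since $U(A)\subset\beta(\hat A)$, we have $b_n\le j_n$.

Let $a\in E_n$ and $A\in a$. The point $y_n$ has a backward orbit converging to the fixed point $(n,a^\infty)\in\beta(\hat A)$. By (D4), $y_n\in\hat A\subset U(A)$. Thus $j_n\le a$.

Finally, pass to a subsequence along which $c_n\to c$. Then $y_n$ converges to the fixed point $y=(\infty,\bar c^{\,\infty})$. If $A\in c$, then $y\in\hat A\subset\operatorname{int}U(A)$. If $A\notin c$, then $y\notin\operatorname{cl}U(A)$. Since $S$ is finite, $j_n\equiv_Sc\equiv_Sc_n$ for large $n$ in the subsequence.

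So $j_n$ satisfies (5), a contradiction. ∎

## 6. Proof of Theorem C

### (i) A diffeomorphism of the square

Let $f$ be the time-one map of the smooth flow on $[0,1]^2$ given by
$$\dot x=-x(1-x)\big((x-\tfrac12)^2+y^2\big),\qquad\dot y=\exp(-1/y)\sin(\pi/y),$$
with $\dot y=0$ at $y=0$. Each $y_n=1/(2n)$ is a sink of the second equation, so $H_n=[0,1]\times\{y_n\}$ is an attractor. So are
$$A=\{0\}\times[0,1]\qquad\text{and}\qquad A'=\omega(\{x\le3/4\}).$$

The fixed point $c=(\frac12,0)$ lies in $A'$ and in $A^*$. On $H_n$, every point with $x>0$ tends to $x=1$ in backward time. Hence $A'\cap H_n=A\cap H_n$, and so $A'\wedge H_n=A\wedge H_n$.

Suppose $U$ is a neighborhood lift. For large $n$,
$$(\tfrac12,y_n)\in U(A')\cap U(H_n)=U(A)\cap U(H_n).$$
Thus $c\in\operatorname{cl}U(A)$, contradicting (D2). By Lemma 6 there is no uniform lift either. ∎

### (ii) Infinite dimension

**The lattice.** We use a poset familiar from Plotkin's work in domain theory [Pl]:
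$$P=\{\bot\}\cup\{p_i^+,p_i^-:i\ge1\}\cup\{\top\}.$$
Here $\bot$ is least and $\top$ is greatest. Both $p_i^\pm$ lie below both $p_{i+1}^\pm$, and $p_i^+$ and $p_i^-$ are incomparable.

Let $L$ consist of $P$ and its finite down-sets. The prime filters of $L$ are the sets $\{I:p\in I\}$ for $p\in P$, so $P$ is the dual space of $L$. Let $I_k=\{\bot\}\cup\{p_i^\pm:i\le k\}$, and let $L_k$ consist of $P$ and the down-sets contained in $I_k$.

The lattice $L$ has approximate joins. For $S\subset L_k$ take $S'=L_{k+1}$. Given $b\le_{k+1}c$, take

- $j=c$ if $c\in I_{k+1}$;
- $j=b$ if $c\notin I_{k+1}$ and $b\notin I_k$;
- $j=p_{k+1}^+$ otherwise.

**The system.** Let
$$H=\{(y,z)\in[-1,1]^{\mathbb N}\times[0,1]^{\mathbb N}:z_i=\max(|y_i|,z_{i+1})\text{ for all }i\ge1\},$$
and let $f$ cube every coordinate on $H$. The set $Y_n=\{z_{n+1}=0\}$ is a cube $[-1,1]^n$ with coordinates $y_1,\dots,y_n$. Put $Y_\infty=H$.

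Let $W$ be the set of tuples $(n,h,t,v)$ with $n\in\{1,\dots,\infty\}$, $h\in Y_n$ and $t\in\{0,\dots,\infty\}$, where $v=0$ if $t\le2n$ and $v=\pm1/n$ if $t>2n$. It is compact in the product topology.

For $t\ge1$, let $f$ lower $t$ by one, with $\infty-1=\infty$, and reset $v$ to $0$ when $t$ reaches $2n$. Put $f(n,h,0,0)=h\in H$. Then $f$ is continuous on $X=H\sqcup W$. At $n=\infty$ this uses $|v|\le1/n$.

**The embedding.** Define $e\colon X\to P$ as follows.

- On $H$, let $e=\bot$ if $z_1<1$, and $e=\top$ if all $z_i=1$. Otherwise let $i$ be the last index with $z_i=1$. Then $y_i=\pm1$, and we put $e=p_i^\pm$.
- On $W$, let $e=e(h)$ if $t<\infty$. Put $e(n,h,\infty,\pm1/n)=p_{n+1}^\pm$ for finite $n$, and $e(\infty,h,\infty,0)=\top$.

The set $\{z_1\le\frac12\}\subset H$ is an attracting block with basin $e^{-1}(\bot)$. The set
$$\{z_{i+1}\le\tfrac12,\ \pm y_i\ge-\tfrac12\}\ \cup\ \{(n,h,t,v):n<i-1,\text{ or }n=i-1\text{ and }\pm v\ge0\}$$
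is an attracting block with basin $e^{-1}({\downarrow}p_i^\pm)$. Taking unions, each $I\in L$ has an attractor $A_I$ with basin $e^{-1}(I)$. By (D1), $I\mapsto A_I$ is an embedding.

**The obstruction.** Suppose $(\ell_\nu)$ is a uniform lift. Take $r$ from (U2) for $A_{\{\bot\}}$. The dual repeller of this attractor contains every point $(\infty,h,\infty,0)$. By compactness we can fix a finite $n$ such that all the points
$$w_t(h)=(n,h,2n-t,0),\qquad h\in Y_n,\quad0\le t\le n,$$
lie in $B_r(A_{\{\bot\}}^*)$. Note that $f(w_t(h))=w_{t+1}(h)$ for $t<n$.

Fix $\nu$ so large that (U1) and (U2) apply to $L_{n+1}$ and its elements. Choose cells $\xi(x)\ni x$ of the $\nu$-th grid. Choose $\pi(x)\in P$ such that
$$\pi(x)\in I\iff\xi(x)\in\ell_\nu(I)\qquad(I\in L_{n+1}).$$
Put $\pi_t=\pi\circ w_t$. These maps have three properties.

1. *They take values in $\{p_1^\pm,\dots,p_n^\pm\}$.* The choice of $n$ excludes $\bot$. By (D4), $w_t(h)$ lies in the attractors of both ${\downarrow}p_{n+1}^+$ and ${\downarrow}p_{n+1}^-$. By (G), $\pi_t(h)$ lies in both of these down-sets.

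2. *If $y_i(h)=\mp1$, then $\pi_t(h)\ne p_i^\pm$.* Indeed, $|\ell_\nu(I)|\subset e^{-1}(I)$ gives $\pi_t(h)\ge e(h)\ge p_i^\mp$.

3. *Each $h$ has a neighborhood $O$ in $Y_n$ such that $\pi_{t'}(h')\le\pi_t(h'')$ whenever $h',h''\in O$ and $t<t'$.* Let $x=w_t(h)$ with $t<n$. If $u$ is near $x$, then $x\in\xi(u)$, since there are finitely many cells and they are closed. So $fx\in\operatorname{int}|\mathcal F_\nu(\xi(u))|$. If also $u'$ is near $fx$, then $\xi(u')\in\mathcal F_\nu(\xi(u))$ by (G). Forward invariance gives the case $t'=t+1$, and transitivity gives the rest.

Define closed subsets of $Y_n$ by
$$E_i^\pm=\{y_i=\pm1\}\cup\operatorname{cl}\{h:\pi_t(h)=p_i^\pm\text{ for some }t\}.$$
Put $\varphi_i=\operatorname{dist}(\cdot,E_i^-)-\operatorname{dist}(\cdot,E_i^+)$ for $1\le i\le n$. This continuous function is nonnegative on the face $y_i=1$ and nonpositive on the face $y_i=-1$. By the Poincaré–Miranda theorem, $\varphi_1,\dots,\varphi_n$ have a common zero $h$.

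The sequence $\pi_0(h)\ge\dots\ge\pi_n(h)$ has $n+1$ terms on $n$ levels, so two consecutive terms are equal. By symmetry, assume $\pi_t(h)=\pi_{t+1}(h)=p_i^+$. Then $h\in E_i^+$, and $\varphi_i(h)=0$ gives $h\in E_i^-$. By property 2, $y_i(h)\ne-1$. Hence $\pi_{t'}(h')=p_i^-$ for some $h'\in O$ and some $t'$.

Property 3 now gives $p_i^+\le p_i^-$ if $t'\le t$, and $p_i^-\le p_i^+$ if $t'>t$. Both are false. ∎
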